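# A short proof that extensional realizability validates choice for dependent types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frittaion proved that extensional generic realizability validates choice and relativized dependent choice for the sets generated by the type formers Π, Σ, I and W. We give a short proof that uses no codes for types and no canonical names for them. The type formers appear only in one elementary lemma of CZF, which does not mention realizability. The rest of the proof applies this lemma to names with at most three entries. The regular extension axiom is not needed, even for W-types.

## 1. Introduction

### The theorem

For a function $F$ with domain $X$, let $\Pi(X,F)$ and $\Sigma(X,F)$ be the cartesian product and the disjoint union of the sets $F(x)$. Let $\mathrm W(X,F)$ be the least class $W$ that contains $\langle x,f\rangle$ whenever $x\in X$ and $f\colon F(x)\to W$. Let $\mathrm I(x,y)=\{z\in\{0\}\mid x=y\}$.

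The class $\Pi\Sigma\mathrm I$ is the least class $\mathcal T$ such that:

- $\omega\in\mathcal T$, and $n\in\mathcal T$ for all $n\in\omega$;
- if $X\in\mathcal T$ and $x,y\in X$, then $\mathrm I(x,y)\in\mathcal T$;
- if $X\in\mathcal T$ and $F\colon X\to\mathcal T$, then $\Pi(X,F),\Sigma(X,F)\in\mathcal T$.

For $\Pi\Sigma\mathrm{WI}$, the last clause also puts $\mathrm W(X,F)$ into $\mathcal T$ whenever it is a set. Under the regular extension axiom REA it is always a set [2].

Throughout, $\mathcal T$ is either class. Consider the following schemata, in which $\varphi$ and $\psi$ are arbitrary formulas, possibly with parameters.

**AC†.** If $X,Y\in\mathcal T$ and $\forall x\in X\,\exists y\in Y\,\varphi(x,y)$, then there is $f\colon X\to Y$ with $\forall x\in X\,\varphi(x,f(x))$.

**RDC†.** If $X\in\mathcal T$ and
$$\forall x\in X\,\bigl(\psi(x)\to\exists y\in X\,(\psi(y)\wedge\varphi(x,y))\bigr),\tag{1}$$
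then for every $x\in X$ with $\psi(x)$ there is $f\colon\omega\to X$ with $f(0)=x$ and $\forall n\in\omega\,\varphi(f(n),f(n+1))$.

In the two conclusions we eliminate terms by reading $\varphi(s,t)$ as $\exists u\,\exists v\,(s=u\wedge t=v\wedge\varphi(u,v))$. Section 6 discusses other readings.

**Theorem.** *For each of the schemata* AC† *and* RDC† *there is a closed application term $\mathbf c$ with the following property. For every instance $\chi$ of the schema,* CZF *proves that $\mathbf c\Vdash\chi$ in extensional generic realizability over every partial combinatory algebra.*

This is the main theorem of Frittaion [3, Theorem 4.19], who proves the case $\Pi\Sigma\mathrm{WI}$ in CZF + REA.

### Previous work

Generic realizability for extensional set theory is due to McCarty [6], and Rathjen [7] developed it in CZF. Frittaion and Rathjen [4] introduced the extensional variant and showed that it validates choice in all finite types. Choice for dependent types goes back to Aczel [1, 2], who validated stronger principles in a different model, the type-theoretic interpretation of CZF.

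The only earlier proof of the Theorem that I know is the one in [3]. It has five steps.

1. Define inductively a system of codes for types, each with a partial equivalence relation.
2. Define canonical names for these types and their elements, and prove that they are injectively presented.
3. Construct realizers showing that the canonical names commute with Π, Σ, I and W.
4. By the recursion theorem, turn any realizer of $X\in\mathcal T$ into a code and a realizer that $X$ equals the canonical name with that code.
5. Realize choice for canonical names.

Most of the work is in steps 3 and 4, which occupy the appendix of [3].

### What is new

The proof below dispenses with steps 1–4. An extensional realizer is a pair, so two realizers $r,s$ can be *spliced*: $r*s$ has the left half of $r$ and the right half of $s$. Splicing shows that, for certain very small names $K$, every function $K\to\omega$ is constant. An elementary argument inside CZF transfers this from $\omega$ to all sets in $\mathcal T$, and the soundness theorem supplies the realizer. The result is one lemma, Lemma 3, which handles both the domain and the codomain of a choice function.

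The only facts about the model that we import are soundness for CZF and the standard names for pairs and numbers. We use no result of [3], and we do not use choice in finite types. The proof also removes REA and covers a larger class of sets (Section 6).

The closure of null objects under Π, Σ and identity types is a known idea. See Hyland, Robinson and Rosolini [5], Rijke, Shulman and Spitters [8], and Swan and Uemura [9, §5.1]. The new points are its use, through splicing, to obtain choice, and the treatment of W-types by condition (P3) below.

## 2. The model

We work in CZF. Let $A$ be a partial combinatory algebra (pca) with the usual combinators, pairing $\mathbf p$, projections $\mathbf p_0,\mathbf p_1$, and distinct numerals $\bar n$. We use λ-abstraction, the recursion theorem and primitive recursion on numerals [4, §2]. We write $a_i$ for $\mathbf p_i a$ and $a_{ij}$ for $(a_i)_j$. An assertion about the value of a term includes that the term is defined.

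Let $B=A\times A$, with application defined coordinatewise. This is again a pca; see [10] for products of pcas. Its combinators and numerals are the diagonal pairs, so closed terms denote diagonal pairs.

The class of *names* is defined inductively: a name is a set of pairs $\langle r,x\rangle$ with $r\in B$ and $x$ a name. We call $\langle r,x\rangle\in X$ an *entry* of $X$, and $r$ a *label* of $X$. For $a\in B$, realizability is defined as follows.

$$
\begin{array}{lcl}
a\Vdash x\in y &\text{iff}& a_1\Vdash x=z\text{ for some }z\text{ with }\langle a_0,z\rangle\in y\\
a\Vdash x=y &\text{iff}& (ar)_0\Vdash z\in y\text{ for all }\langle r,z\rangle\in x,\text{ and}\\
&& (ar)_1\Vdash z\in x\text{ for all }\langle r,z\rangle\in y\\
a\Vdash\alpha\wedge\beta &\text{iff}& a_0\Vdash\alpha\text{ and }a_1\Vdash\beta\\
a\Vdash\alpha\vee\beta &\text{iff}& (a_0=\bar0\text{ and }a_1\Vdash\alpha)\text{ or }(a_0=\bar1\text{ and }a_1\Vdash\beta)\\
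a\Vdash\neg\alpha &\text{iff}& \text{no }b\in B\text{ realizes }\alpha\\
a\Vdash\alpha\to\beta &\text{iff}& ab\Vdash\beta\text{ whenever }b\Vdash\alpha\\
a\Vdash\forall x\in X\,\alpha(x) &\text{iff}& ar\Vdash\alpha(x)\text{ for all }\langle r,x\rangle\in X\\
a\Vdash\exists x\in X\,\alpha(x) &\text{iff}& a_1\Vdash\alpha(x)\text{ for some }x\text{ with }\langle a_0,x\rangle\in X\\
a\Vdash\forall x\,\alpha(x) &\text{iff}& a\Vdash\alpha(x)\text{ for all names }x\\
a\Vdash\exists x\,\alpha(x) &\text{iff}& a\Vdash\alpha(x)\text{ for some name }x.
\end{array}
$$

This is extensional generic realizability, clause for clause: our $(a,b)\Vdash\alpha$ is written $a=b\Vdash\alpha$ in [3, 4]. We write $\Vdash\alpha$ if some element of $B$ realizes $\alpha$.

An element of $B$ is *computed from* $a,b,\dots$ if it is the value of a fixed application term at $a,b,\dots$. The term must not depend on $A$, on the names under discussion, or on $\varphi$ and $\psi$.

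We use three standard facts.

**Soundness** [4, Theorem 7.2]. Every theorem of CZF is realized by a closed term, provably in CZF. Hence a realizer of a CZF-consequence of some fixed formulas is computed from realizers of those formulas. In particular, a closed term $\mathbf i$ realizes $x=x$ for all names $x$, and $\mathbf p r\mathbf i\Vdash x\in X$ for every entry $\langle r,x\rangle$ of $X$.

**Pairs** [4, Lemma 8.2]. Let $\mathrm{OP}(z,x,y)$ say that $z$ is the Kuratowski pair of $x$ and $y$. There are a definable operation $[x,y]$ on names and a closed term $\mathbf u$ with $\mathbf u\Vdash\mathrm{OP}([x,y],x,y)$. We read $f(x)=y$ as $\exists z\in f\,\mathrm{OP}(z,x,y)$. Thus
$$\langle r,[x,y]\rangle\in f\quad\text{implies}\quad \mathbf p r\mathbf u\Vdash f(x)=y.\tag{2}$$

**Numbers** [4, proof of Theorem 7.2]. Put $\dot n=\{\langle\bar m,\dot m\rangle\mid m<n\}$ and $\dot\omega=\{\langle\bar n,\dot n\rangle\mid n\in\omega\}$. Closed terms realize that $\dot0$ is empty and that $\dot\omega$ is the set of natural numbers, so we interpret $\omega$ by $\dot\omega$. For $m=n+1$, a realizer of $\dot m=\dot n\cup\{\dot n\}$ is computed from $\bar n$.

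Note that $\Vdash\dot m=\dot n$ implies $m=n$. Indeed, $m<n$ gives $\Vdash\dot m\in\dot n$, and CZF refutes $x\in x$.

Finally, define the *splice* of two elements of $B$ by
$$(a,b)*(a',b')=(a,b').$$
Clearly $r*r=r$, and $\bar m*\bar n$ is a numeral only if $m=n$. Since application is coordinatewise, for all $a,r,s\in B$,
$$a(r*s)=(ar)*(as)\quad\text{whenever $ar$ and $as$ are defined.}\tag{3}$$

## 3. A lemma of CZF

This section does not involve realizability. Fix a set $K$. A *constant value* of $g\colon K\to X$ is an $x\in X$ such that $g(k)=x$ for all $k\in K$. The set $X$ is *$K$-null* if every $g\colon K\to X$ has exactly one constant value.

For W-types we need some notation. Write $y\lhd z$ for
$$\exists z_1\in z\ \exists z_2\in z_1\cdots\exists z_5\in z_4\ (y=z_5).$$
If $u$ is in the domain of a function $f$, then $f(u)\lhd\langle x,f\rangle$, because
$$f(u)\in\{u,f(u)\}\in\langle u,f(u)\rangle\in f\in\{x,f\}\in\langle x,f\rangle.$$
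Write $g'\prec g$ if $g'$ and $g$ are functions with domain $K$ and $g'(k)\lhd g(k)$ for all $k\in K$. Let $\theta_W(g)$ say: "if $g\colon K\to W$, then $g$ has exactly one constant value in $W$".

Call $K$ a *probe* if:

- **(P1)** $\neg(K=\emptyset)$;
- **(P2)** every $g\colon K\to\omega$ has a constant value;
- **(P3)** for every set $W$,
$$\forall g\,\bigl(\forall g'\,(g'\prec g\to\theta_W(g'))\to\theta_W(g)\bigr)\to\forall g\,\theta_W(g).$$

It will matter that a probe is not required to be inhabited. Condition (P3) is used only for W-types.

**Lemma 1.** *If $K$ is a probe, then every set in $\mathcal T$ is $K$-null.*

*Proof.* We use induction on the definition of $\mathcal T$.

*Base sets.* Let $X$ be $\omega$ or a natural number, and let $g\colon K\to X$. By (P2), $g$ has a constant value $m$ in $\omega$. If $m\notin X$, or if a constant value $m'$ differs from $m$, then $K=\emptyset$. Since $m\in X$ and $m'=m$ are decidable, (P1) shows that $m$ is the unique constant value in $X$.

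In the remaining cases, assume that $X$ and all the sets $F(x)$ are $K$-null.

*Identity.* Let $x,y\in X$ and $g\colon K\to\mathrm I(x,y)$. Then $\forall k\in K\,(x=y)$, so both $x$ and $y$ are constant values of $k\mapsto x$. Hence $x=y$ and $\mathrm I(x,y)=\{0\}$. So $0$ is the unique constant value of $g$.

*Products.* Let $g\colon K\to\Pi(X,F)$. An element $f$ of $\Pi(X,F)$ is a constant value of $g$ if and only if, for each $x\in X$, $f(x)$ is the constant value of the function $k\mapsto g(k)(x)$ from $K$ to $F(x)$. By Replacement there is exactly one such $f$.

*Sums.* Let $g\colon K\to\Sigma(X,F)$, and write $g(k)=\langle g_0(k),g_1(k)\rangle$. Let $x$ be the constant value of $g_0$. Then $g_1\colon K\to F(x)$; let $y$ be its constant value. The pair $\langle x,y\rangle$ is the unique constant value of $g$.

*W-types.* Let $W=\mathrm W(X,F)$ be a set. By (P3), it suffices to treat $g\colon K\to W$ assuming $\theta_W(g')$ for all $g'\prec g$. Write $g(k)=\langle g_0(k),g_1(k)\rangle$, and let $x$ be the constant value of $g_0$. Then $g_1(k)\colon F(x)\to W$ for every $k\in K$.

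For $u\in F(x)$, the function $g^u\colon k\mapsto g_1(k)(u)$ satisfies $g^u\prec g$. So it has a unique constant value $f(u)\in W$. Then $\langle x,f\rangle\in W$ is a constant value of $g$. If $\langle x',f'\rangle\in W$ is another, then $x'$ is a constant value of $g_0$, so $x'=x$. Each $f'(u)$ is then a constant value of $g^u$, so $f'=f$. ∎

## 4. The splicing lemma

**Lemma 2.** *There are closed terms that realize* (P1) *and* (P3) *for every name $K$ that has an entry.*

*Proof.* Fix an entry $\langle r,k\rangle$ of $K$, so that $\Vdash k\in K$. By soundness (P1) has a realizer. Since (P1) is a negation, every element of $B$ realizes it.

For (P3) we use the usual realizer of set induction, a closed term $\mathbf j$ with $\mathbf j a\simeq a(\lambda b.\,\mathbf j a)$. Fix a name $W$ and a realizer $a$ of the premise of (P3). Call a name $g$ *good* if $\mathbf j a\Vdash\theta_W(g)$. We must show that all names are good. First observe:

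$$\text{if every $g'$ with $\Vdash g'\prec g$ is good, then $g$ is good.}\tag{4}$$

Indeed, in that case $\lambda b.\,\mathbf j a$ realizes $\forall g'\,(g'\prec g\to\theta_W(g'))$, and we apply $a$ to it.

Next we show that, for every name $z$, all $g$ with $\Vdash g(k)=z$ are good. By set induction, assume this for the names in the transitive closure of $z$. If $\Vdash g(k)=z$ and $\Vdash g'\prec g$, then soundness gives
$$\Vdash\exists z_1\in z\cdots\exists z_5\in z_4\ (g'(k)=z_5).$$
By the clause for bounded existential quantifiers, $\Vdash g'(k)=z_5$ for some name $z_5$ in the transitive closure of $z$. So every such $g'$ is good, and $g$ is good by (4).

Finally, let $g$ be any name. If $\Vdash g'\prec g$, then $\Vdash g'(k)=z$ for some name $z$, so $g'$ is good. By (4), $g$ is good. ∎

**Lemma 3 (splicing).** *There is a closed term $\mathbf t$ with the following property. Let $e\Vdash X\in\mathcal T$, and let $\langle r,x\rangle$ and $\langle s,y\rangle$ be entries of $X$. Suppose that*

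- (a) $\Vdash x=y$, *or*
- (b) *$r*s$ is a label of $X$.*

*Then $w=\mathbf t e(r*s)$ is defined, and there is a name $v$ with*
$$\langle w_0,v\rangle\in X,\qquad w_1r\Vdash x=v,\qquad w_1s\Vdash y=v.$$

*Proof.* In case (a), let $K=\{\langle r,x\rangle,\langle s,y\rangle\}$. In case (b), let $K$ consist of these two entries and an entry of $X$ with label $r*s$. In both cases $\lambda l.\,\mathbf p l\mathbf i$ realizes $\forall k\in K\,(k\in X)$.

We claim that a realizer of (P2) is computed from $r*s$ alone, by the same term in both cases. Given a realizer of $g\colon K\to\dot\omega$, compute from it
$$a\Vdash\forall k\in K\,\exists n\in\dot\omega\ (g(k)=n).$$
There are $m,n\in\omega$ with
$$(ar)_0=\bar m,\qquad (as)_0=\bar n,\qquad \Vdash g(x)=\dot m,\qquad \Vdash g(y)=\dot n.$$
By (3), applied twice, $(a(r*s))_0=\bar m*\bar n$.

In case (a), soundness gives $\Vdash\dot m=\dot n$, so $m=n$. In case (b), $r*s$ is a label of $K$, so $\bar m*\bar n$ is a numeral, and again $m=n$. In both cases, therefore, $(a(r*s))_0=\bar m$, and $(al)_0=\bar m$ for every label $l$ of $K$. Hence
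$$\mathbf p\,(a(r*s))_0\,(\lambda l.\,(al)_1)\ \Vdash\ \exists n\in\dot\omega\,\forall k\in K\ (g(k)=n).$$
Abstracting over the given realizer of $g\colon K\to\dot\omega$ proves the claim.

With Lemma 2, a realizer of "$K$ is a probe" is now computed from $r*s$. By Lemma 1 applied to the inclusion map, CZF proves
$$X\in\mathcal T\ \wedge\ K\text{ is a probe}\ \wedge\ K\subseteq X\ \to\ \exists v\in X\,\forall k\in K\ (k=v).$$
By soundness, a realizer $w$ of the conclusion is computed from $e$ and $r*s$. This defines $\mathbf t$. Unfolding the two bounded quantifiers gives the statement. ∎

Case (b) gives a way to build functions into a set in $\mathcal T$.

**Lemma 4.** *Let $X,Y$ be names, let $e\Vdash Y\in\mathcal T$, and let $h\in B$. Suppose that $h(r*s)$ is a label of $Y$ whenever $\langle r,x\rangle,\langle s,x'\rangle\in X$ and $\Vdash x=x'$. Put*
$$f=\{\langle r,[x,y]\rangle\mid\langle r,x\rangle\in X,\ \langle hr,y\rangle\in Y\}.$$
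*Then a realizer of $f\colon X\to Y$ is computed from $e$ and $h$.*

*Proof.* By Bounded Separation and Replacement, $f$ is a set, and hence a name. By soundness it suffices to realize the following three formulas:
$$\forall x\in X\,\exists y\in Y\ (f(x)=y),\qquad\qquad\forall z\in f\,\exists x\in X\,\exists y\ \mathrm{OP}(z,x,y),$$
$$\forall z\in f\,\forall z'\in f\,\exists x,y,x',y'\,\bigl(\mathrm{OP}(z,x,y)\wedge\mathrm{OP}(z',x',y')\wedge(x=x'\to y=y')\bigr).$$

If $r$ is a label of $X$, then $hr=h(r*r)$ is a label of $Y$. So $\lambda r.\,\mathbf p(hr)(\mathbf p r\mathbf u)$ realizes the first formula, by (2). The second is realized by $\lambda r.\,\mathbf p r\mathbf u$.

For the third, take entries $\langle r,[x,y]\rangle$ and $\langle s,[x',y']\rangle$ as in the definition of $f$. If $\Vdash x=x'$, then $(hr)*(hs)=h(r*s)$ is a label of $Y$. So Lemma 3(b) applies to the entries $\langle hr,y\rangle$ and $\langle hs,y'\rangle$ of $Y$. It gives realizers of $y=v$ and $y'=v$ for some $v$. Thus a fixed term $q$ in $e,h,r,s$ realizes $y=y'$ whenever $\Vdash x=x'$. The third formula is therefore realized by $\lambda rs.\,\mathbf p\mathbf u(\mathbf p\mathbf u(\lambda b.\,q))$. ∎

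## 5. Proof of the Theorem

For each schema we compute a realizer of the conclusion from realizers of the hypotheses. The closed term $\mathbf c$ is then obtained by λ-abstraction. Soundness is never applied to a formula involving $\varphi$ or $\psi$, so $\mathbf c$ does not depend on the instance.

### Choice

Let
$$e'\Vdash X\in\mathcal T,\qquad e\Vdash Y\in\mathcal T,\qquad c\Vdash\forall x\in X\,\exists y\in Y\,\varphi(x,y).$$
Put
$$\nu=\lambda r.\,(\mathbf t e'r)_0,\qquad h=\lambda r.\,(c(\nu r))_0.$$
Suppose that $\langle r,x\rangle,\langle s,x'\rangle\in X$ and $\Vdash x=x'$. By Lemma 3(a), $\nu(r*s)$ is a label of $X$. Hence $h(r*s)$ is a label of $Y$. Lemma 4 now gives a name $f$ and a realizer of $f\colon X\to Y$ computed from $e$ and $h$.

Let $\langle r,x\rangle\in X$. Lemma 3(a), with this entry taken twice, gives a name $v$ with
$$\langle\nu r,v\rangle\in X\qquad\text{and}\qquad(\mathbf t e'r)_1r\Vdash x=v.$$
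By the assumption on $c$, there is a name $y$ with
$$\langle hr,y\rangle\in Y\qquad\text{and}\qquad(c(\nu r))_1\Vdash\varphi(v,y).$$
By (2), $\mathbf p r\mathbf u\Vdash f(x)=y$. Pairing these three realizers gives a realizer of $x=v\wedge f(x)=y\wedge\varphi(v,y)$, and so of $\varphi(x,f(x))$. Abstracting over $r$, we realize $\forall x\in X\,\varphi(x,f(x))$.

### Relativized dependent choice

Let $e\Vdash X\in\mathcal T$, let $c$ realize (1), let $\langle a,x\rangle\in X$, and let $b\Vdash\psi(x)$. By primitive recursion, compute from $a,b,c,\bar n$ the elements given by
$$a^0=a,\quad b^0=b,\qquad w^n=c\,a^n\,b^n,\qquad a^{n+1}=(w^n)_0,\quad b^{n+1}=(w^n)_{10}.$$
Say that a name $u$ is *at stage $n$* if $\langle a^n,u\rangle\in X$ and $b^n\Vdash\psi(u)$. The name $x$ is at stage $0$. By the assumption on $c$, if $u$ is at stage $n$, then there is $v$ at stage $n+1$ with
$$(w^n)_{11}\Vdash\varphi(u,v).\tag{5}$$
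By induction, for every $n$ the elements $a^n,b^n,w^n$ are defined and some name is at stage $n$. We do not choose a sequence of such names.

Compute from $a,b,c$ an element $h$ with $h\bar n=a^n$ for all $n$. If $\Vdash\dot m=\dot n$, then $m=n$, so $h(\bar m*\bar n)=a^n$ is a label of $X$. Lemma 4 therefore computes a realizer of $f\colon\dot\omega\to X$, where
$$f=\{\langle\bar n,[\dot n,u]\rangle\mid n\in\omega,\ \langle a^n,u\rangle\in X\}.$$
By (2), $\mathbf p\bar0\mathbf u\Vdash f(\dot0)=x$, which yields a realizer of $f(0)=x$.

Given $n$, take $u$ at stage $n$ and $v$ as in (5). By (2) and the facts on numbers, realizers of $f(\dot n)=u$ and $f(\dot n+1)=v$ are computed from $\bar n$. Pairing them with (5) gives a realizer of $\varphi(f(\dot n),f(\dot n+1))$. Abstracting over $\bar n$, we realize $\forall n\in\dot\omega\,\varphi(f(n),f(n+1))$.

This completes the proof of the Theorem. ∎

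## 6. Remarks

**A larger class.** The class $\mathcal T$ enters the proof only through Lemma 1. There the product case does not use that $X$ is null, and the W case does not use that the sets $F(x)$ are null. So the Theorem still holds if, in generating $\mathcal T$, we allow products over arbitrary index sets and W-types with arbitrary arities.

**Ordinary generic realizability.** The clauses in Section 2 are those of ordinary generic realizability [7] over the pca $A\times A$. The introduction of [4] raises the possibility of a pca whose ordinary realizability universe satisfies choice in all finite types. Every square $A\times A$ is such a pca.

**Extensions of CZF.** Let $T\supseteq\mathrm{CZF}$ prove that each of its own axioms is realized, as CZF and IZF do [4]. By the Theorem, $T$ proves the same for each axiom of $T$ + AC† + RDC†. This is how [3, Corollary 4.20] is deduced. The arithmetical conservativity results in [3, §5] combine the Theorem with a separate forcing argument, which we do not revisit.

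**The single realizer.** Any other way of eliminating the terms from $\varphi(x,f(x))$ and $\varphi(f(n),f(n+1))$ gives instances that are equivalent to ours in CZF. By soundness each is again realized by a closed term, which may now depend on the instance.

Some convention such as ours is necessary to have one term for all instances. To see this, read $\varphi(x,f(x))$ as $\exists y\,(f(x)=y\wedge\varphi(x,y))$, and put
$$x_i=\{\langle\bar i,\dot1\rangle\}\ \ (i=0,1),\qquad X=\{\langle\bar0,x_0\rangle,\langle\bar1,x_1\rangle\},\qquad Y=\dot2.$$
Both $x_i$ are names for $\{1\}=\langle0,0\rangle$. So $\Vdash x_0=x_1$, and $X$ is a name for $1\times1\in\mathcal T$. The term $\lambda l.\,\mathbf p l(\mathbf p l\mathbf i)$ realizes $\forall x\in X\,\exists y\in Y\,\varphi$ both when $\varphi$ is $\exists u\in x\,(u=u)$ and when $\varphi$ is $y\in Y$.

A common realizer of these two instances would yield $b^0,b^1\in B$ with
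$$b^i\Vdash\exists u\in x_i\,(u=u)\qquad\text{and}\qquad b^i\Vdash y_i\in Y,$$
where $\Vdash f(x_i)=y_i$ for the choice function $f$ of the second instance. The first condition forces $(b^i)_0=\bar i$, and the second then gives $\Vdash y_i=\dot i$. Since $\Vdash x_0=x_1$, we get $\Vdash\dot0=\dot1$, a contradiction.
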